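\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\title[Powers of monomial ideals with few generators]{On the powers of monomial ideals with few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of minimal generators of $I^n$ never decreases with $n$ when $I$ is a monomial ideal with three generators in a semigroup ring. With four generators, in a numerical semigroup ring, any finite list of integers occurs as a list of consecutive differences. In the polynomial ring in two variables, six generators are enough to produce arbitrarily long and arbitrarily deep descents.
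\end{abstract}

\maketitle

\section{Introduction}

The number $\mu(I^n)$ of minimal generators of the $n$-th power of an ideal $I$ in a Noetherian local ring agrees with a polynomial in $n$ for large $n$. Its first values are much harder to control. When $I$ is the maximal ideal they form the Hilbert function of the ring, and Herzog and Waldi \cite{HW} showed that this function can decrease, even for the ring of a numerical semigroup. Sally \cite{Sally} conjectured that this does not happen for one-dimensional Cohen--Macaulay rings of small embedding dimension, and Elias \cite{Elias} proved it for equicharacteristic rings of embedding dimension three. The case of numerical semigroups has been studied in detail (see \cite{PT}, \cite{CJZ}, \cite{DDM}, and the problem list \cite{MS}).

The same question has been considered for monomial ideals other than the maximal one, starting from the work of Herzog, Mohammadi Saem and Zamani \cite{HSZ}. Eliahou, Herzog and Mohammadi Saem \cite{EHS} found, for every $m\ge 5$, a monomial ideal of $K[x,y]$ with
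\[
\mu(I)=m,\qquad \mu(I^2)=9,
\]
so that ten generators are enough for a descent. This was followed by ideals with many small powers \cite{Gas}, with long descents \cite{AK1}, with many local maxima \cite{AHZ}, and with a prescribed initial behaviour \cite{AK2}. These constructions let the number of generators grow. As far as we know, no descent had been found in a polynomial ring with fewer than ten generators, and the theorem of Elias had not been extended to other monomial ideals.

This paper deals with the analogue of Sally's problem for monomial ideals: how many generators does $I$ need in order that $\mu(I^n)$ can decrease? For semigroup rings the answer is four. On the one hand, we prove that
\begin{equation}\label{eq:main}
\mu(I)\le 3\quad\Longrightarrow\quad \mu(I^{n-1})\le\mu(I^{n})\ \text{ for all } n\ge 1
\end{equation}
for every monomial ideal $I$ of $K[S]$, where $S$ is any commutative cancellative monoid without nonzero units. On the other hand, with four generators there is no restriction at all on finitely many consecutive differences $\mu(I^{n})-\mu(I^{n-1})$, already for numerical semigroups.

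For polynomial rings we lower the ten generators of \cite{EHS} to six. For instance,
\[
I=(x^{169},\ x^{156}y^{13},\ x^{144}y^{26},\ x^{143}y^{27},\ x^{13}y^{156},\ y^{169})
\]
satisfies $\mu(I^9)=142$ and $\mu(I^{10})=141$. Other ideals with six generators have descents of any length, along which $\mu(I^n)$ is divided by an arbitrarily large factor. We do not decide whether four or five generators are enough in a polynomial ring.

Section~\ref{sec:definitions} fixes the notation and translates the problem into the language of systems of moves, which are sets of integer vectors closed under addition. Section~\ref{sec:descents} contains the constructions with four and with six generators (Theorems~\ref{th:four} and~\ref{th:six}).

Section~\ref{sec:three} is devoted to the proof of \eqref{eq:main}, our main result (Theorem~\ref{th:three}). The plan is the following. The products of $n$ generators form a triangle, and $\mu(I^n)-\mu(I^{n-1})$ is the number of reduced points on one of its sides minus the number of certain points that we call corners. For the maximal ideal, a corner can be recovered from any point of the side to which it reduces. This fails for other ideals, so we reduce all the corners with the same two moves instead. A corner of height $y$ is then sent to the point of the side with height $(y-j)\bmod h$, for suitable $j$ and $h$. An argument in the style of Euclid's algorithm (Lemma~\ref{lem:euclid}) bounds the heights of the corners, and this bound makes the map well defined and injective.

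\section{Definitions and first results}\label{sec:definitions}

We first describe $\mu(I^n)$ in terms of sumsets, and then in terms of integer vectors.

\subsection{Notation}

Throughout, $K$ is a field and $S$ is a submonoid of an abelian group $G$ with $S\cap(-S)=\{0\}$. The main examples are $\N^d$, for which $K[S]$ is a polynomial ring, and the \emph{numerical semigroups}, that is, the submonoids of $\N$ with finite complement. We write $a\le_S b$ if $b-a\in S$. This is a partial order on $G$.

Let $\mathfrak m$ be the ideal of $K[S]$ spanned by the monomials $t^s$ with $s\ne0$. For a finitely generated monomial ideal $I$, set $\mu(I)=\dim_K I/\mathfrak m I$. Suppose that $I$ is generated by the monomials $t^a$ with $a\in A=\{a_1,\ldots,a_r\}\subseteq S$, and let $nA$ be the set of sums of $n$ elements of $A$. Then $\mu(I^n)$ is the number of elements of $nA$ that are minimal with respect to $\le_S$.

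For $v,q\in\Z^r$, we write $v\le q$ if $v_i\le q_i$ for all $i$, and we set $|v|=v_1+\cdots+v_r$. The cardinality of a set $X$ is denoted by $\sharp X$.

\subsection{Systems of moves}

The next definition imitates the test sets and standard monomials of toric ideals (see \cite{Stu}).

\begin{defn}
A \emph{system of moves} is a set $V\subseteq\{v\in\Z^r\mid |v|=0\}$ that is closed under addition and does not contain $0$. The \emph{degree} $\deg v$ of a move $v\in V$ is the sum of its positive coordinates. A point $q\in\N^r$ is \emph{reduced} if there is no $v\in V$ with $v\le q$. We set
\[
\mathrm H_V(n)=\sharp\{q\in\N^r\mid |q|=n,\ q \text{ is reduced}\}.
\]
\end{defn}

If $q$ is reduced, then so is every $q'\in\N^r$ with $q'\le q$. Moreover, $v\le q$ implies $\deg v\le|q|$. Hence $\mathrm H_V(0),\ldots,\mathrm H_V(n)$ only depend on the moves of degree at most $n$, and there are finitely many of these.

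Given $A$ as above, let $\varphi(v)=v_1a_1+\cdots+v_ra_r$. Let $V_A$ be the set of $v\in\Z^r$ with $|v|=0$ such that either $\varphi(v)\in S\setminus\{0\}$, or $\varphi(v)=0$ and $v$ is lexicographically positive.

\begin{lemma}\label{lem:dictionary}
The set $V_A$ is a system of moves, and $\mu(I^n)=\mathrm H_{V_A}(n)$ for all $n$.
\end{lemma}
\begin{proof}
A sum of two elements of $S$ vanishes only if both do, so $V_A$ is closed under addition. Clearly $0\notin V_A$. Let $q\in\N^r$ with $|q|=n$. Then $q$ is not reduced if and only if $q-q'\in V_A$ for some $q'\in\N^r$ with $|q'|=n$. Thus $q$ is reduced if and only if $\varphi(q)$ is minimal in $nA$ and $q$ is the lexicographically smallest point $q'\in\N^r$ with $|q'|=n$ and $\varphi(q')=\varphi(q)$.
\end{proof}

\section{Descents with few generators}\label{sec:descents}

We start with a converse of Lemma~\ref{lem:dictionary}. It allows us to construct ideals in numerical semigroup rings by writing down a few moves.

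\subsection{From moves to numerical semigroups}

\begin{proposition}\label{prop:realization}
Let $v^{(1)},\ldots,v^{(s)}\in\Z^r$ have coordinate sum zero, and assume that there is $c\in\Z^r$ with $c\cdot v^{(i)}\ge1$ for all $i$. Let $V$ be the set of nonempty sums of these vectors, and let $L$ be a positive integer. Then there exist a numerical semigroup $S$ and an ideal $I$ of $K[S]$, generated by $r$ monomials, such that $\mu(I^n)=\mathrm H_V(n)$ for all $n\le L$.
\end{proposition}
\begin{proof}
The existence of $c$ shows that $V$ is a system of moves. Let $W$ be the finite set of $w\in\Z^r$ with $|w|=0$ whose positive coordinates add up to at most $L$, and let $C=\max_{w\in W}c\cdot w$. Let $U$ be the set of sums of at most $2C+1$ of the $v^{(i)}$, with repetitions allowed and including the empty sum. The finite set $W-U$ contains $W$ and all the vectors $-v^{(i)}$.

Choose $g\in\Z^r$ with $g\cdot d\ne0$ for every nonzero $d\in W-U$. Then choose an integer $T$ such that $-T/2<g\cdot d<T/2$ for every $d\in W-U$, and put $b=Tc+g$. We obtain
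\[
b\cdot v^{(i)}>T/2,\qquad b\cdot w<TC+T/2,\qquad b\cdot d\ne0
\]
for all $i$, all $w\in W$ and all nonzero $d\in W-U$.

Let $B=\max_{w\in W}b\cdot w$, and let $S$ be the numerical semigroup formed by the sums of the integers $b\cdot v^{(i)}$ and by all the integers greater than $B$. Let $w\in W$. If $w\in V$, then $b\cdot w\in S\setminus\{0\}$. Conversely, if $b\cdot w\in S$, then $b\cdot w$ is a sum of integers $b\cdot v^{(i)}$, and this sum has at most $2C+1$ terms. So $b\cdot w=b\cdot u$ for some $u\in U$, which forces $w=u\in V\cup\{0\}$. Also, $b\cdot w=0$ only for $w=0$.

Finally, take $a_i=b_i+D$, where $D$ is so large that every $a_i$ lies in $S$. Then $\varphi(w)=b\cdot w$ for $w\in W$, and therefore $V_A\cap W=V\cap W$. The result follows from Lemma~\ref{lem:dictionary}.
\end{proof}

\subsection{Four generators}

A single descent is easy to obtain.

\begin{example}\label{ex:small}
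Let $S=\langle 6,7\rangle$ and $I=(t^{24},t^{26},t^{34},t^{35})$. The differences $1,2,8,9,10,11$ are not in $S$, so $\mu(I)=4$. But $I^2=(t^{48},t^{50},t^{52})$, and thus $\mu(I^2)=3$.
\end{example}

In fact, any finite pattern can be obtained.

\begin{theorem}\label{th:four}
Let $d_1,\ldots,d_L$ be arbitrary integers. There exist a numerical semigroup $S$, a monomial ideal $I$ of $K[S]$ with $\mu(I)=4$, and a positive integer $n_0$ such that
\[
\mu(I^{n_0+l})-\mu(I^{n_0+l-1})=d_l\qquad\text{for } l=1,\ldots,L.
\]
\end{theorem}
\begin{proof}
Let $\Delta=\sum_{l=2}^L|d_l-d_{l-1}|$. Fix integers $k\ge 2+|d_1|+\Delta$ and $N>2k+L$, and set $n_0=3N$. There are $F=k(k+1)/2$ points $\sigma\in\N^2$ with $|\sigma|<k$, and $T=F+k^2$ points with $k\le|\sigma|<2k$. List the latter as $\sigma_1,\ldots,\sigma_T$, with $|\sigma_1|\le\cdots\le|\sigma_T|$. Let $P_1\ge\cdots\ge P_T>N$ be integers, to be chosen below, and put $p_i=P_i-|\sigma_i|$. Thus $p_1\ge\cdots\ge p_T\ge1$.

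Let $V\subseteq\Z\times\Z\times\Z^2$ be the set of nonempty sums of the vectors
\[
\begin{array}{ll}
(p_i,\,-P_i,\,\sigma_i), & 1\le i\le T,\\
(-2N-k,\,2N,\,\sigma), & \sigma\in\N^2,\ |\sigma|=k,\\
(-2k,\,0,\,\sigma), & \sigma\in\N^2,\ |\sigma|=2k.
\end{array}
\]
Proposition~\ref{prop:realization} applies with $c=(0,0,1,1)$, so it suffices to study $\mathrm H_V$.

No point $(a,b,\sigma)$ with $|\sigma|\ge2k$ is reduced, and a sum of two or more of the listed vectors only lies below points of this kind. Hence $(a,b,\sigma)$ is reduced if and only if either $|\sigma|<k$, or $\sigma=\sigma_i$ for some $i$, with $a<p_i$ and $b<2N$. In particular, $\mathrm H_V(1)=4$.

Let $n=n_0+l$ with $1\le l\le L$. Each $\sigma$ with $|\sigma|<k$ contributes $1$ to $\mathrm H_V(n)-\mathrm H_V(n-1)$. For $\sigma_i$, put $m=n-|\sigma_i|$, which is at least $2N$. In the rectangle $[0,p_i)\times[0,2N)$, the number of integer points with sum $m$ is one less than the number with sum $m-1$ if $p_i\le m<p_i+2N$, and otherwise the two numbers are equal. Therefore
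\begin{equation}\label{eq:windows}
\mathrm H_V(n)-\mathrm H_V(n-1)=F-\sharp\{i\mid P_i\le n<P_i+2N\}.
\end{equation}
Let $1\le s\le L$. An index with $P_i=3N+s$ is counted in \eqref{eq:windows} exactly when $l\ge s$, and an index with $P_i=N+s$ is counted exactly when $l<s$.

We now choose the values $P_i$. For every $s\ge2$ with $d_s<d_{s-1}$, take $d_{s-1}-d_s$ copies of $3N+s$. For every $s\ge 2$ with $d_s>d_{s-1}$, take $d_s-d_{s-1}$ copies of $N+s$. This gives $\Delta$ values, say $\Delta'$ of them of the second kind. Next take $F-d_1-\Delta'\ge0$ copies of $3N+1$. At most $F+k\le T$ values have been used, and we complete the list with copies of $N+1$, which are never counted. After sorting the list, the right-hand side of \eqref{eq:windows} equals $d_1$ for $l=1$, and it changes by $d_s-d_{s-1}$ from $l=s-1$ to $l=s$.
\end{proof}

\subsection{Six generators in the polynomial ring}

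Let $M\ge5$, and write $X=x^M$ and $Y=y^M$. We consider the ideal
\[
I_M=(X^M,\ X^{M-1}Y,\ XY^{M-1},\ Y^M)+X^{M-2}Y^2\,(x,y)\subseteq K[x,y].
\]
The first summand, and the idea of adding generators that disappear in high powers, come from \cite{EHS} (for $M=5$) and \cite{AHZ}. Here only two generators are added, and they disappear slowly.

\begin{lemma}\label{lem:count}
For $1\le n\le M-2$,
\[
\mu(I_M^n)=(n+1)^2+\sum_{s=1}^{\min\{n,\,M-2-n\}}(s+1)(n-s+1).
\]
\end{lemma}
\begin{proof}
Consider a product of $n$ generators, of which $s$ belong to the second summand and $i$ belong to $\{XY^{M-1},Y^M\}$. It has the form
\begin{equation}\label{eq:product}
X^{nM-c}\,Y^c\,x^ay^b,\qquad a+b=s,\quad c=i(M-1)+r,\quad 2s\le r\le n+s.
\end{equation}
Conversely, every such monomial with $i,a,b\ge0$ and $i+s\le n$ is a product of $n$ generators. The exponents $a$ and $b$ are smaller than $M$, so one of these monomials can divide another only if both have the same $c$. Hence each value of $c$ that occurs contributes $s(c)+1$ minimal generators, where $s(c)$ is the least $s$ with which it occurs.

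The values with $s(c)=0$ are the $(n+1)^2$ distinct integers $i(M-1)+r$ with $0\le i,r\le n$. If $r\ge M-1$ in \eqref{eq:product}, then $s\ge1$, so that $i+1\le n$, and $r-(M-1)\le 2n-M+1<n$. In this case $s(c)=0$ again.

Thus the remaining values of $c$ only occur with $n<r\le M-2$, and then $c$ determines $i$ and $r$. Such a value occurs if and only if $r-n\le n-i$, and in that case $s(c)=r-n$. So, for $1\le s\le\min\{n,M-2-n\}$, there are $n-s+1$ values with $s(c)=s$, and there are no others.
\end{proof}

\begin{example}
The ideal displayed in the introduction is $I_{13}$. The numbers $\mu(I_{13}^n)$ for $n=1,\ldots,11$ are
\[
6,\ 16,\ 32,\ 55,\ 86,\ 119,\ 136,\ 142,\ 142,\ 141,\ 144.
\]
\end{example}

\begin{theorem}\label{th:six}
Let $m\ge11$ and $I=I_{3m+2}$. Then $\mu(I)=6$,
\[
\mu(I^{2m})>\mu(I^{2m+1})>\cdots>\mu(I^{3m-1}),\qquad\text{and}\qquad \frac{\mu(I^{2m})}{\mu(I^{3m-1})}>\frac m{20}.
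\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:count} gives $\mu(I)=6$. Let $n=3m-g$ with $2\le g\le m$. By the same lemma,
\begin{align*}
\mu(I^n)-\mu(I^{n+1})&=(g+1)(n-g+1)-(2n+3)-\sum_{s=1}^{g-1}(s+1)\\
&=(g-1)\Bigl(n-\frac{3g}2-2\Bigr)-3\ \ge\ \frac m2-5\ >\ 0.
\end{align*}
Moreover, $\mu(I^{2m})>(m+1)\sum_{s=1}^m(s+1)>m^3/2$, whereas $\mu(I^{3m-1})=9m^2+2(3m-1)<10m^2$.
\end{proof}

\section{Ideals with three generators}\label{sec:three}

From here on, $V$ is a system of moves in $\Z^3$ and $n$ is a fixed positive integer. Our aim is to prove that $\mathrm H_V(n-1)\le\mathrm H_V(n)$. We call the third coordinate of a point or of a move its \emph{height}, and we say that a move is \emph{short} if its degree is at most $n$.

\subsection{Three kinds of moves}

Replacing $V$ with the set of nonempty sums of its short moves changes neither $\mathrm H_V(n-1)$ nor $\mathrm H_V(n)$. So we assume that $V$ is generated by its short moves.

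By Gordan's theorem (see \cite[Section 7.8]{Sch}), given finitely many rational vectors, either $0$ is a nontrivial combination of them with nonnegative rational coefficients, or some linear form is positive on all of them. Since $0\notin V$, there is $c\in\R^3$ with $c\cdot v>0$ for all $v\in V$. After permuting the coordinates, we may assume that $c_1\le c_2\le c_3$. As $c\cdot v=(c_3-c_2)v_3-(c_2-c_1)v_1$, we get
\begin{equation}\label{eq:orientation}
v\in V,\quad v_1\ge0\quad\Longrightarrow\quad v_3>0.
\end{equation}
This is all that we need from $c$. It implies that every move is of exactly one of the following kinds.
\begin{itemize}
\item \emph{Left} moves, with $v_1>0$. They satisfy $v_3>0$, $v_2<0$ and $\deg v=-v_2$.
\item \emph{Right} moves, with $v_2>0$. They satisfy $v_1<0$ and $\deg v=v_2+\max\{v_3,0\}$. If $v_3>0$, then $\deg v=-v_1$.
\item \emph{Vertical} moves, with $v_1\le0$ and $v_2\le0$.
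\end{itemize}

\begin{lemma}\label{lem:euclid}
Let $a$ be a left move and let $b$ be a right move of positive height. Then there is a vertical move of height less than $\deg a+\deg b$.
\end{lemma}
\begin{proof}
Start with $v=a$. As long as $v$ is not vertical, replace it with $v+b$ if it is left, and with $v+a$ if it is right. We claim that
\[
v_1>-\deg b,\qquad v_2\ge-\deg a
\]
at every stage. This holds for $v=a$. If $v$ is left, then $v_1+b_1>b_1=-\deg b$, and adding $b$ increases the second coordinate. If $v$ is right, then $v_2+a_2>a_2=-\deg a$, and adding $a$ increases the first coordinate. This proves the claim.

Hence $v_3=-v_1-v_2<\deg a+\deg b$ at every stage. Each step increases the height, so the process stops, and it stops at a vertical move.
\end{proof}

We now single out two moves, whenever they exist. Let $u$ be a short left move with $u_3$ as small as possible and, subject to this, with $u_1$ as small as possible. Let $u'$ be a short right move with $\max\{u'_3,0\}$ as small as possible and, subject to this, with $u'_2$ as small as possible.

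\begin{defn}
Assume that $u$ exists. A short right move $b$ is \emph{small} if $u+b$ is left, that is, if $u_1+b_1>0$.
\end{defn}

\begin{lemma}\label{lem:small}
Small moves have positive height.
\end{lemma}
\begin{proof}
Let $b$ be small. The left move $u+b$ has degree $\deg u-b_2$, so it is short. Its first coordinate is less than $u_1$. By the choice of $u$, its height must be greater than $u_3$.
\end{proof}

Suppose that $u$ and $u'$ exist and that $u+u'$ is left. Then $u'_3>0$ by Lemma~\ref{lem:small}. So all short moves have positive height, and hence all moves do. In this situation \eqref{eq:orientation} remains true if we exchange the first two coordinates. The exchange swaps left and right moves, and it swaps $u$ and $u'$. Thus we may, and do, assume that
\begin{equation}\label{eq:notleft}
\text{if $u$ and $u'$ exist, then $u+u'$ is not left.}
\end{equation}

\subsection{Corners}

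The points of $\N^3$ with coordinate sum $n$ form a triangle. We denote the points on one of its sides by
\[
\mathrm E(r)=(0,\,n-r,\,r),\qquad 0\le r\le n.
\]

\begin{defn}
A \emph{corner} is a point $q\in\N^3$ with $|q|=n$ and $q_1\ge1$ such that $q$ is not reduced, but $q-(1,0,0)$ is reduced.
\end{defn}

The following formula is well known for the maximal ideal of a numerical semigroup ring (see \cite{PT}, \cite{CJZ} or \cite{DDM}), and the proof is the same here.

\begin{lemma}\label{lem:difference}
The difference $\mathrm H_V(n)-\mathrm H_V(n-1)$ equals the number of reduced points $\mathrm E(r)$ minus the number of corners.
\end{lemma}
\begin{proof}
Adding $(1,0,0)$ maps the reduced points with sum $n-1$ bijectively onto the disjoint union of the set of corners and the set of reduced points $q$ with $|q|=n$ and $q_1\ge1$.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $q$ be a corner of height $y$.
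\begin{enumerate}[(a)]
\item If $v\in V$ satisfies $v_2\le q_2$ and $v_3\le y$, then $v_1\ge q_1$.
\item Every vertical move has height greater than $y$, and every left move $v$ of height at most $y$ has $v_1\ge q_1$.
\item There is a short left move $v$ with $v_1=q_1$ and $v_3\le y$.
\item There is no other corner of height $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (a) says that $q-(1,0,0)$ is reduced. It implies (b), because vertical and left moves have $v_2\le0$. As $q$ is not reduced, there is a move $v\le q$. This move is short, and $v_1=q_1$ by (a), which proves (c). By (b) and (c), $q_1$ is the least first coordinate of a left move of height at most $y$. So $y$ determines $q$.
\end{proof}

\begin{remark}
If $v$ is as in (c), then $q-v$ lies on the chosen side of the triangle, but different corners may lead to the same point. For instance, let $n=3$ and let $V$ be generated by $(2,-3,1)$ and $(1,-3,2)$. The corners $(2,0,1)$ and $(1,0,2)$ can only be moved to $\mathrm E(0)$. This is why we shall use $u$ for all the corners, even for those that do not lie above $u$.
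\end{remark}

If there are no corners, then Lemma~\ref{lem:difference} gives what we want. So assume that there is a corner. Then $u$ exists, and we write
\[
u=(p,\,-p-j,\,j).
\]
By Lemma~\ref{lem:corner}(c), every corner has height at least $j$.

The next lemma shows that only small moves can prevent the points we are interested in from being reduced.

\begin{lemma}\label{lem:target}
Let $q$ be a corner of height $y$, and let $v$ be a left move with $v_1\le p$ and $v_3\le y$. Then every move $b$ with $b\le\mathrm E(y-v_3)$ is small.
\end{lemma}
\begin{proof}
The move $b$ is short and $b_1\le0$. As $b_3\le y$, it is not vertical, by Lemma~\ref{lem:corner}(b). So it is right. We have $(v+b)_3\le y$. Since $v_1\ge q_1$, again by Lemma~\ref{lem:corner}(b), we also have
\[
(v+b)_2\le(-v_1-v_3)+(n-y+v_3)\le n-y-q_1=q_2.
\]
Now Lemma~\ref{lem:corner}(a) gives $v_1+b_1\ge q_1>0$, and therefore $p+b_1>0$.
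\end{proof}

When a small move does get in the way, we add it repeatedly. The following lemma guarantees that we never leave the left moves while doing so.

\begin{lemma}\label{lem:sliding}
Let $q$ be a corner of height $y$. Let $b=(-f-h,\,f,\,h)$ be a right move with $h\ge1$ and $f\le n-y+j$, and let $v$ be a left move with $v_3\ge j$. If $k\ge0$ is an integer with $v_3+kh\le y$, then
\[
v_1-k(f+h)\ge q_1.
\]
\end{lemma}
\begin{proof}
We use induction on $k$. The case $k=0$ is contained in Lemma~\ref{lem:corner}(b). Let $k\ge1$ and $w=v+(k-1)b$. Then $w_3\ge j$, and $w_1\ge q_1$ by the induction hypothesis. Hence
\[
(w+b)_2=-w_1-w_3+f\le-q_1-j+(n-y+j)=q_2.
\]
As $(w+b)_3\le y$, Lemma~\ref{lem:corner}(a) yields $(w+b)_1\ge q_1$.
\end{proof}

It remains to check that small moves satisfy the condition on $f$. This is where Lemma~\ref{lem:euclid} and assumption \eqref{eq:notleft} are used.

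\begin{lemma}\label{lem:bound}
Let $b=(-f-h,\,f,\,h)$ be a small move, and assume that some corner has height at least $j+h$. Then $f\le n-y+j$ whenever $y$ is the height of a corner.
\end{lemma}
\begin{proof}
Since $b$ is a short right move of positive height, $u'$ exists and $u'_3\le h$. Let $w=u+u'$. Its height is at most $j+h$, so $w$ is not vertical, by Lemma~\ref{lem:corner}(b). By \eqref{eq:notleft}, $w$ is right.

We claim that $w_3>0$. Otherwise $u'_3=w_3-j<0$, and $w$ has degree $w_2=u'_2-p-j<u'_2\le n$. Thus $w$ is a short right move with $\max\{w_3,0\}=\max\{u'_3,0\}=0$ and $w_2<u'_2$, against the choice of $u'$. This proves the claim, and consequently
\[
\deg w=w_2+w_3=u'_2+u'_3-p\le n-p.
\]
On the other hand, $u+b$ is a left move of degree $p+j-f$. By Lemma~\ref{lem:euclid}, there is a vertical move of height less than $(p+j-f)+(n-p)=n+j-f$. By Lemma~\ref{lem:corner}(b), every corner has height $y<n+j-f$.
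\end{proof}

\subsection{From corners to reduced points}

We can now compare the two quantities in Lemma~\ref{lem:difference}.

\begin{proposition}\label{prop:injection}
There is an injective map from the set of corners to the set of reduced points $\mathrm E(r)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:corner}(d), we may identify each corner with its height. Let $y_0$ be the greatest of these heights. We distinguish two cases.

Suppose first that there is no small move of height at most $y_0-j$. Let $y$ be the height of a corner. By Lemma~\ref{lem:target} with $v=u$, a move below $\mathrm E(y-j)$ would be small, and its height would be at most $y-j$. So $\mathrm E(y-j)$ is reduced, and $y\mapsto\mathrm E(y-j)$ is the desired map.

Suppose now that there is such a move. Let $b=(-f-h,\,f,\,h)$ be a small move of least height. Then $1\le h\le y_0-j$, and Lemma~\ref{lem:bound} shows that Lemma~\ref{lem:sliding} applies to $b$ and to every corner. We prove that
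\[
y\longmapsto\mathrm E\bigl((y-j)\bmod h\bigr)
\]
has the required properties.

Let $y$ be the height of a corner, and write $y-j=kh+r$ with $0\le r<h$. By Lemma~\ref{lem:sliding}, the move $v=u+kb$ is left. It satisfies $v_1\le p$ and $y-v_3=r$. By Lemma~\ref{lem:target}, a move below $\mathrm E(r)$ would be small, and its height would be at most $r<h$. This is impossible by the choice of $b$, so $\mathrm E(r)$ is reduced.

Finally, assume that two corners $q$ and $q'$ have heights $y$ and $y'=y+kh$, with $k\ge1$. By Lemma~\ref{lem:corner}(c), there is a short left move $v$ with $v_1=q_1$ and $j\le v_3\le y$. Applying Lemma~\ref{lem:sliding} to $v$ and $q'$, we get
\[
q_1\ge q'_1+k(f+h).
\]
Since $b_3\le y'$ and $b_1<0$, Lemma~\ref{lem:corner}(a) forces $f>q'_2=n-y'-q'_1$. Therefore
\[
q_1>(n-y'-f)+k(f+h)\ge n-y'+kh=n-y,
\]
which contradicts $q_1+q_2=n-y$. Hence the heights of the corners are pairwise incongruent modulo $h$, and the map is injective.
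\end{proof}

\begin{theorem}\label{th:three}
Let $S$ be a submonoid of an abelian group with $S\cap(-S)=\{0\}$, and let $I$ be an ideal of $K[S]$ generated by at most three monomials. Then $\mu(I^{n-1})\le\mu(I^n)$ for every $n\ge1$, provided that $I\neq 0$.
\end{theorem}
\begin{proof}
Repeating a generator if necessary, we may assume that $I$ is given by three monomials. By Lemma~\ref{lem:dictionary}, $\mu(I^n)=\mathrm H_V(n)$ for a system of moves $V$ in $\Z^3$. Lemma~\ref{lem:difference} and Proposition~\ref{prop:injection} give $\mathrm H_V(n-1)\le\mathrm H_V(n)$.
\end{proof}

Together with Example~\ref{ex:small} and Theorem~\ref{th:six}, this answers the question in the introduction.

\begin{corollary}
The least number of generators of a nonzero monomial ideal $I$ of a semigroup ring such that $\mu(I^n)<\mu(I^{n-1})$ for some $n$ is four, and it is attained in a numerical semigroup ring. In a polynomial ring with at least two variables, this number is four, five or six.
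\end{corollary}

We also obtain a criterion for Hilbert functions that puts no bound on the embedding dimension. Its case $k=1$ is the theorem of Elias for monomial curves.

\begin{corollary}
Let $S$ be a numerical semigroup. Assume that $\mathfrak m^k=I^k$ for some $k\ge1$ and some ideal $I\subseteq\mathfrak m$ of $K[S]$ generated by three monomials. Then the Hilbert function $n\mapsto\dim_K\mathfrak m^n/\mathfrak m^{n+1}$ is nondecreasing for $n\ge k$.
\end{corollary}
\begin{proof}
If $\mathfrak m^n=I^n$ with $n\ge1$, then $\mathfrak m^{n+1}=(\mathfrak m I^{n-1})I\subseteq\mathfrak m^nI=I^{n+1}$. So $\mathfrak m^n=I^n$ for all $n\ge k$, and Theorem~\ref{th:three} applies.
\end{proof}

\begin{remark}
For a monomial ideal of a polynomial ring, $V_A$ contains every integer vector that has a positive multiple in $V_A$. The systems in the proof of Theorem~\ref{th:four} do not have this property, so that construction does not carry over to polynomial rings. The ideals of Theorem~\ref{th:four} are not maximal either, and we make no claim about the Hilbert function of a general numerical semigroup of embedding dimension four.
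\end{remark}

\end{document}
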